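\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\cc}{\mathsf c}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Knudsen Layers and the Unique Relaxation Limit for Isentropic Flow on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which coupling condition for isentropic gas is selected by the vector-valued BGK model on a network. Near a gas at rest, the end states of the nonlinear Knudsen layers at the junction form a smooth manifold. Each small layer yields an entropy flux inequality for the relaxation limits of bounded data of any size. For data of small total variation, we prove that the whole family of kinetic solutions converges, globally in time, to the semigroup solution with traces on this manifold. Shocks may form, interact and hit the junction, and no regularity of the limit is assumed. As applications, we show that different reversible linear couplings have different limits, and that the maximally dissipative coupling does not relax to the condition formally derived from it.
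\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper studies the macroscopic limit of a kinetic model for gas in pipelines which meet at a junction. The isentropic gas equations need a coupling condition at the junction, and several inequivalent ones are in use. In a kinetic model it is enough to say where the arriving particles go. One would like to obtain the macroscopic condition from this rule by letting the relaxation time $\epsilon$ tend to zero.\medskip

We use the BGK model of Bouchut \cite{Bo}. Berthelin and Bouchut \cite{BB1,BB2} proved its relaxation on the line and on the half-line by compensated compactness \cite{LPS}. Holle \cite{Ho} treated networks and obtained subsequences converging to entropy solutions which satisfy certain entropy flux inequalities at the junction. He conjectured that sufficiently many such inequalities give uniqueness, and asked which kinetic couplings have the same limit. Holle, Herty and Westdickenberg \cite{HHW} derived a macroscopic condition formally from the maximally dissipative kinetic coupling. They left open both its justification and the strong convergence of the density at the junction.\medskip

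The limit should be governed by stationary layers of width $\epsilon$. Borsche and Klar \cite{BK1,BK2} used such layers to derive coupling conditions for linear and scalar equations, see also \cite{BDKZ}. Klar and Zhou \cite{KZ} proved error estimates for linear models and name the nonlinear case as a problem for future research. Related results are the construction of small Boltzmann layers \cite{UYY}, the coupling of a kinetic equation with Burgers' equation \cite{Va}, and the description of boundary conditions by layers in \cite{JL}.

Shocks are a second obstacle. On the line, convergence to the unique $BV$ solution is known for artificial viscosity \cite{BiBr}, the Jin--Xin model \cite{Bi} and the barotropic Navier--Stokes equations \cite{CKaV}. The weak--$BV$ uniqueness theorems of Chen, Krupa and Vasseur \cite{CKV} and, on the half-line, of Kang, Meng, Oh and Vasseur \cite{KMOV} assume a strong trace property. In \cite{KMOV} the boundary condition is also part of the hypotheses. The trace theorem of Talamini \cite{Ta} concerns strictly hyperbolic systems, while BGK limits may a priori contain vacuum.\medskip

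We treat layers and shocks together, for all $1<\gamma<3$. The couplings we allow include the linear and solid wall couplings of \cite{Ho} and the coupling of \cite{HHW}. We construct the small Knudsen layers and prove an entropy flux inequality for each of them. These inequalities hold for large data and identify the coupling condition near a gas at rest. For data of small total variation we then prove that the relaxation limit is unique for all times. To our knowledge, this is the first derivation of a junction condition for a nonlinear system from its kinetic layers which is valid in the presence of shocks.

The usual relative kinetic entropy is hard to use around a layer, because it is singular at the moving edges of the support of the Maxwellian. We write the solution as an average of earlier Maxwellians and average their relative entropies instead. At the junction we interpolate between the energy and an entropy which gives more weight to incoming waves. At shocks we follow the method of weights and shifts of Kang and Vasseur \cite{KV}. Here the maximum principle allows us to replace their nonlinear Poincar\'e inequality by a linear one. The local estimates are combined by front tracking with shifted shocks, as in \cite{CKV,CKaV,CFK}. Entropies adapted to stationary solutions are well known for scalar equations \cite{AP,AKR}.\medskip

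The results are stated in Section \ref{sec:main}. Section \ref{sec:basic} collects properties of the model, and Section \ref{sec:layers} constructs layers and shock profiles. The relative entropy is introduced in Section \ref{sec:rel}. It is applied to the junction in Section \ref{sec:junction} and to shocks in Section \ref{sec:shock}. Section \ref{sec:limit} completes the convergence proof. Examples and open questions follow in Sections \ref{sec:examples} and \ref{sec:outlook}.\medskip

We write $(f_0,f_1)^\dagger=(f_0,-f_1)$. The letters $c,C$ denote positive constants which do not depend on $\epsilon$ or on the amplitude of a layer or a shock. Integrals without limits are taken over $\R$.

\section{Main Results}\label{sec:main}
We consider $d$ pipelines with cross-sections $A^i>0$. In each of them,
\begin{equation}\label{euler}
\partial_tU^i+\partial_xF(U^i)=0,\quad t,x>0,\qquad U=(\rho,\rho u),\quad F(U)=(\rho u,\rho u^2+\kappa\rho^\gamma),
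\end{equation}
with $\kappa>0$ and $1<\gamma<3$. Put $\theta=\frac{\gamma-1}2$, $\lambda=\frac1{\gamma-1}-\frac12$ and $b=\frac{\sqrt{\gamma\kappa}}\theta\rho^\theta$. The Riemann invariants are $\omega_{1,2}=u\mp b$ and the characteristic speeds are $\lambda_{1,2}=u\mp\theta b$. The Maxwellian
\[
M(U,\xi)=(M_0,M_1)=c_{\gamma,\kappa}\big(b^2-(\xi-u)^2\big)_+^\lambda\,\big(1,(1-\theta)u+\theta\xi\big)
\]
is normalized by $\int M\dd\xi=U$ and satisfies $\int\xi M\dd\xi=F(U)$. The BGK model is
\begin{equation}\label{bgk}
\partial_tf^i_\epsilon+\xi\partial_xf^i_\epsilon=\frac{M(U^i_\epsilon,\xi)-f^i_\epsilon}\epsilon,\qquad U^i_\epsilon=\int f^i_\epsilon\dd\xi .
\end{equation}
Let $\cc^{ij},\beta^i\ge0$ satisfy $\sum_j\cc^{ij}=1-\beta^i$ and $\sum_iA^i\cc^{ij}=(1-\beta^j)A^j$. We impose
\begin{equation}\label{coupling}
f^i_\epsilon(t,0,\xi)=\sum_j\cc^{ij}f^j_\epsilon(t,0,-\xi)^\dagger+\beta^iM(U_*^\epsilon(t),\xi),\qquad\xi>0.
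\end{equation}
The state $U^\epsilon_*=(\rho^\epsilon_*,0)$ is determined by conservation of mass,
\begin{equation}\label{mass}
\sum_j\beta^jA^j\int_{-\infty}^0|\xi|\big(f^j_{\epsilon,0}(t,0,\xi)-M_0(U^\epsilon_*(t),\xi)\big)\dd\xi=0 .
\end{equation}
If $\beta=0$, all terms with the index $*$ are omitted.

We recall what is known. Let $\T_\omega=\{U:|u|+b\le\omega\}$, which contains the vacuum, and let
\[
(\eta_S,G_S)(U)=\int S(\xi)M(U,\xi)\dd\xi
\]
be the weak entropy pairs. We take initial data $M(U^{0,i}_\epsilon,\xi)$, where $U^{0,i}_\epsilon\in L^1((0,\infty),\T_\omega)$ and $U^0_\epsilon\to U^0$ in $L^1_{\rm loc}$. An example is $U^0_\epsilon=U^0\mathbf 1_{x<1/\epsilon}$. By \cite[Theorems 2.1, 2.2 and 5.1]{Ho}, there are solutions with $U^i_\epsilon,U^\epsilon_*\in\T_\omega$. Every sequence $\epsilon\to0$ has a subsequence along which $U_\epsilon$ converges a.e.\ to a weak solution $U$ of \eqref{euler}. For $S\in C^1$ convex on $[-\omega,\omega]$, it satisfies
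\begin{equation}\label{entropy}
\partial_t\eta_S(U^i)+\partial_xG_S(U^i)\le0\quad\text{in }\{t\ge0,\ x>0\},\quad\text{with initial value }\eta_S(U^{0,i}),
\end{equation}
and the weak traces $\overline{G_S(U^i)}(t,0)$ exist. The hypotheses of \cite{Ho} on the coupling follow from Jensen's inequality and the subdifferential inequality, as in \cite[Sections 7.2 and 7.5]{Ho}. To get the required continuity, one caps $\rho_*^\epsilon$ at the largest density in $\T_\omega$, which has no effect on the invariant domain. The compactness argument is local and allows the data to depend on $\epsilon$.

We call $U$ a \emph{relaxation limit}. We always choose the subsequence so that $\rho^\epsilon_*$ and $(\rho_*^\epsilon)^2$ converge weakly-$*$.\medskip

Fix a state at rest $\bar U=(\bar\rho,0)$ with $\bar\rho>0$, and let $\bar b$ be its value of $b$. A \emph{layer} is a bounded stationary solution of \eqref{bgk}--\eqref{mass} with $\epsilon=1$, whose moments $W^i(y)$ have limits $W^i_\infty$ as $y\to\infty$. Its junction state is denoted by $W_*=(\rho^W_*,0)$.

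\begin{theorem}\label{thm:layers}
There are $\alpha_0>0$ and a smooth family of layers, parametrized by $(\omega_1(W^i_\infty))_{i}$ in a neighborhood of $(-\bar b,\dots,-\bar b)$, such that
\[
|W_*-\bar U|+\max_i\Big(|W^i_\infty-\bar U|+\sup_ye^{\alpha_0y}|W^i(y)-W^i_\infty|\Big)\le C\max_i|\omega_1(W^i_\infty)+\bar b| .
\]
They are the only layers for which the left hand side is small. Their end states form a manifold
\[
\G=\big\{(U^1,\dots,U^d):\ \omega_2(U^i)=\Gamma^i(\omega_1(U^1),\dots,\omega_1(U^d)),\ i=1,\dots,d\big\},
\]
where $\Gamma$ is smooth and $\mathsf P=-D\Gamma(-\bar b,\dots,-\bar b)$ is a stochastic matrix.
\end{theorem}

Let $(\eta_\zeta,G_\zeta)$ be the entropy pair of $S(\xi)=\xi^2/2-\zeta\xi^3$, so that $\eta_0$ is the energy. For any pair we set
\[
\eta(U|W)=\eta(U)-\eta(W)-\nabla\eta(W)\cdot(U-W),\quad G(U|W)=G(U)-G(W)-\nabla\eta(W)\cdot(F(U)-F(W)).
\]
The next theorem needs no smallness of the data.

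\begin{theorem}\label{thm:flux}
Let $\omega>\bar b$ and let $\zeta>0$ be sufficiently small. There are $\delta_0,c>0$ such that every relaxation limit with data in $\T_\omega$ satisfies, for a.e.\ $t>0$,
\begin{equation}\label{flux}
\sum_{i=1}^dA^ia^i\,\overline{G_\zeta(U^i|W^i_\infty)}(t,0)+c\,\underset{\epsilon\to0}{\operatorname{w*-lim}}\,|\rho^\epsilon_*-\rho^W_*|^2(t)\le0
\end{equation}
for all $W_\infty\in\G$ and $a\in\R^d$ with $|W^i_\infty-\bar U|\le\delta_0$ and $|a^i-1|\le\delta_0$.
\end{theorem}

\begin{corollary}\label{cor:trace}
For a.e.\ $t$ the following holds. If the weak traces at time $t$ are the entropy fluxes of states $U^1_b,\dots,U^d_b$ sufficiently close to $\bar U$, then $U_b\in\G$.
\end{corollary}

The condition $U(t,0+)\in\G$ prescribes the outgoing Riemann invariants as smooth functions of the incoming ones. Hence it satisfies the transversality hypothesis of Colombo, Herty and Sachers \cite[Theorem 3.2]{CHS}. (For $d=1$, take two uncoupled copies.) Their theorem gives a semigroup $\mathcal S_t$ on a domain containing all data in $\bar U+L^1$ of small total variation. It is $L^1$-Lipschitz in time and in the data, and its trajectories are entropy solutions with traces in $\G$. For piecewise constant data and small times, it is obtained by solving the Riemann problems at the jumps and at the junction.

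\begin{theorem}\label{thm:limit}
There is $\delta>0$ with the following property. Assume $U^{0,i}-\bar U\in L^1$ and $\sum_i\operatorname{TV}(U^{0,i})\le\delta$, and let $U^{0,i}_\epsilon$ take values in $\T_{\bar b+\delta}$. Then, without extraction of a subsequence,
\[
U_\epsilon\to\mathcal S_tU^0\quad\text{in }L^1_{\rm loc}([0,\infty)_t\times[0,\infty)_x)^d\quad\text{as }\epsilon\to0 .
\]
If $\beta\ne0$, then $\rho^\epsilon_*$ converges in $L^2_{\rm loc}$ to the junction density of the layer with end state $(\mathcal S_tU^0)(0+)$.
\end{theorem}

\section{Basic Properties of the BGK Model}\label{sec:basic}
We fix $\omega>\bar b$, take $|\zeta|$ small and omit the index $\zeta$ when possible.

\subsection{Entropy Variables}
Let $p(U)=\nabla\eta(U)$. By the formula in \cite[Proposition 3.3]{Ho}, $p$ is a polynomial in $(b^2,u)$ and is affine in $\zeta$. For $\zeta=0$ it equals $(\frac12(\theta b^2-u^2),u)$. We allow negative values of $b^2$, for which $M=0$. For small $|\zeta|$, the map $(b^2,u)\mapsto p$ then has a smooth inverse on a fixed ball, which we take large enough to contain all arguments below. So we may regard $M$ as a function of $p$. It has bounded support in $\xi$ and is H\"older continuous with exponent $\lambda_0=\min(\lambda,1)$. At vacuum we set $u=0$.

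Let $r_k=(1,\lambda_k)$. Differentiation with respect to $\omega_k$ gives $\partial_UM\,r_k=m_kr_k$, where $m_1,m_2$ are the probability densities on $(\omega_1,\omega_2)$ with
\[
m_1\propto(\omega_2-\xi)^{\lambda}(\xi-\omega_1)^{\lambda-1},\qquad m_2\propto(\omega_2-\xi)^{\lambda-1}(\xi-\omega_1)^{\lambda},\qquad\int\xi m_k\dd\xi=\lambda_k .
\]
For $\rho>0$, the matrix $\nabla^2\eta$ is invertible for all small $|\zeta|$, hence positive definite. The $r_k$ are orthogonal with respect to it. If $\hat r_k$ are their normalizations, then $\partial_pM=\sum_km_k\,\hat r_k\otimes\hat r_k$ is symmetric and nonnegative. Since $M$ is of class $W^{1,1}$ in $p$, there is a convex $C^1$ function $K(\cdot,\xi)$ with
\[
\nabla K(p,\xi)=M,\qquad K(\bar p,\xi)=0,\quad\text{where }\bar p=p(\bar U).
\]
Such potentials go back to \cite{Bo}. We write $K(p|q)=K(p)-K(q)-\nabla K(q)\cdot(p-q)\ge0$, likewise for other convex functions, and put
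\[
R(U|W;\xi)=K\big(p(W)\,|\,p(U)\big).
\]
This is continuous in $U\in\T_\omega$, because $\nabla K=0$ on the curve $b=0$. We have $\partial_UR=(p(U)-p(W))\cdot\partial_UM$ and $R(W|W)=0$. Therefore
\[
\int R\dd\xi=\eta(U|W),\qquad\int\xi R\dd\xi=G(U|W),
\]
$R_\zeta$ is affine in $\zeta$, and $R_0(U^\dagger|W^\dagger;-\xi)=R_0(U|W;\xi)$.

For $U\in\T_\omega$ and $W$ near $\bar U$, the vector $v=p(U)-p(W)$ is comparable in size to $U-W$. We use the coordinates $v_k=v\cdot\hat r_k(\bar U)$, in which $\nabla^2K(\bar p,\xi)=\operatorname{diag}(m_1,m_2)$. Let $\mathbf e$ be the vector with coordinates $(0,1)$, let $g=\nabla\lambda_2\cdot\hat r_2(\bar U)>0$, and let $\nu$ be the variance of $m_2$ at $\bar U$. The first order perturbation formula for $\lambda_2$ gives
\begin{equation}\label{taylor}
\int(\xi-\theta\bar b)K(\bar p+v|\bar p)\dd\xi=-\theta\bar b\,v_1^2+\frac g6v_2^3+O(|v_1||v|^2+|v|^4).
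\end{equation}

\begin{lemma}\label{lem:signs}
Let $\delta$ be small and $|W-\bar U|\le C\delta$.
\begin{enumerate}[label=(\roman*)]
\item The entropy flux of $S=\xi^3$ satisfies $G_S(U|W)\ge c|U-W|^2$ for all $U\in\T_\omega$.
\item Let $U\in\T_{\bar b+\delta}$, $|s-\theta\bar b|\le C\delta$ and $\Xi=G(U|W)-s\eta(U|W)$. Then
\[
\Xi\le-cv_1^2-\frac g3|v_2|^3+C\delta|v|^2+C|v|^4 .
\]
Given $l>0$, we also have $\Xi\le-c(l)<0$ for $|v|\ge l$, if $\delta$ is small depending on $l$.
\end{enumerate}
\end{lemma}
The proof is given in the Appendix.

\subsection{Transport Kernels}
Let $|s|\le\frac12(1+\theta)\bar b$. For functions $\Phi$ supported in the velocity range of $M$, we define
\[
\K_z[\Phi]=\int_{z(\xi-s)>0}\frac{e^{-z/(\xi-s)}}{|\xi-s|}\Phi(\xi)\dd\xi,\qquad\Theta(z)=(1+|\log|z||)e^{-c_0|z|}.
\]
For a suitable $c_0>0$ we have $|\K_z[\Phi]|\le C\Theta(z)\|\Phi\|_\infty$. The substitution $z=(\xi-s)\tau$ gives
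\[
\iint_{\tau>0}e^{-\tau}\Phi((\xi-s)\tau,\xi)\dd\tau\dd\xi=\int\K_z[\Phi(z,\cdot)]\dd z .
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[label=(\roman*)]
\item There is $l_0>0$ such that $\K_z[K(p,\cdot)]$ and $\K_z[\xi K(p,\cdot)]$ are smooth in $|p-\bar p|\le4l_0$, and each derivative is $O(\Theta(z))$.
\item For a state near $\bar U$, $\varkappa_k(z)=\K_z[m_k]$ is a probability density with mean $\ell=\lambda_k-s$. The operator $w\mapsto w-\varkappa_k*w$ has a fundamental solution
\[
\pi+\ell^{-1}\mathbf 1_{y>0}\quad\text{if }|\ell|\ge c,\qquad\pi+(\nu_1-y/\nu_2)\mathbf 1_{y>0}\quad\text{if }\ell=0 .
\]
Here $\nu_2$ is the variance of $m_k$, $|\nu_1|\le C$, and $\pi$ is the sum of the Dirac mass and a function with $\int e^{2\alpha_0|y|}\dd|\pi|\le C$, for some $0<\alpha_0<c_0/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The gradients are $\K_z[M]$ and $\K_z[\xi M]$. We split the integral by a smooth partition of unity. Near $\xi=s$, the Maxwellian is smooth in $p$. Away from $\xi=s$, the kernel is smooth, and we substitute $\xi=u+b\xi'$.

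(ii) For real $n\ne0$ we have $|\hat\varkappa_k(n)|<1$, and $\hat\varkappa_k$ tends to zero at infinity in a strip. So in a thin strip the only zero of $1-\hat\varkappa_k$ is $n=0$, where $1-\hat\varkappa_k=i\ell n+O(n^2)$. If $\ell=0$, the leading term is $\nu_2n^2$. Write $(1-\hat\varkappa_k)^{-1}=1+\hat\varkappa_k+\hat\varkappa_k^2(1-\hat\varkappa_k)^{-1}$. By Plancherel's theorem, the last term is integrable on the two edges of the strip. We invert it along the lower edge. For $y>0$ we move the contour to the upper edge, and the residue at $0$ gives the polynomial part.
\end{proof}

\section{Knudsen Layers and Shock Profiles}\label{sec:layers}
\begin{proof}[Proof of Theorem \ref{thm:layers}]
Take $s=0$. Integration along characteristics shows that layers correspond to the solutions of
\begin{equation}\label{layer}
W^i(y)=\int\K_z[\mathsf M^i(y-z)]\dd z,\qquad\sum_j\beta^jA^j\int_{-\infty}^0\K_z\big[\xi\big(M_0(W^j(-z))-M_0(W_*)\big)\big]\dd z=0 .
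\end{equation}
Here $\mathsf M^i(y)=M(W^i(y))$ for $y>0$, and $\mathsf M^i(y)=\sum_j\cc^{ij}M(W^j(-y)^\dagger)+\beta^iM(W_*)$ for $y<0$.

Let $X$ be the Banach space of continuous functions on $[0,\infty)$ which converge to a limit at the rate $e^{-\alpha_0y}$. Let $X_0$ be the subspace with limit zero. Consider the map which sends $(W,\rho_*^W)\in X^{2d}\times\R$ to the residuals of \eqref{layer} and the numbers $\omega_1(W^i_\infty)$. By Lemma \ref{lem:kernel}(i), it is smooth near $\bar U$, with values in $X_0^{2d}\times\R\times\R^d$. It suffices to show that its derivative at $\bar U$ is invertible and to identify $\mathsf P$.

Write the perturbations as $w^i_1r_1+w^i_2r_2$ and $w_*(r_1+r_2)$. Put $w^i(y)=w^i_2(y)$ and $w^i(-y)=w^i_1(y)$ for $y>0$. Since $r_1^\dagger=r_2$ and $m_1(-\xi)=m_2(\xi)$, the linearized residual is $w-\mathcal Pw$, up to a constant factor in the equation for $w_*$. Here $\mathcal P$ is the transition operator of the following Markov chain.
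\begin{itemize}
\item From $(i,y)$ it moves to $(i,y-z)$, where $z$ has the density $\varkappa_2$. If the sign of $y$ changes in this step, then $i$ is replaced by $j$ with probability $\cc^{ij}$, and with probability $\beta^i$ the chain goes to a state $*$ instead.
\item From $*$ it moves to $(j,-\xi\tau)$, with probability proportional to $\beta^jA^j|\xi|m_2(\xi)e^{-\tau}$.
\end{itemize}
The mean of $z$ is $\theta\bar b>0$. Hence after each visit to $*$, the chain has a fixed positive probability of staying in $y<0$ forever. Almost surely it visits $*$ finitely often and then tends to $-\infty$ with some final index $j$. If $w$ is bounded and $w=\mathcal Pw$, the values of $w$ along the chain form a martingale, so
\begin{equation}\label{chain}
w^i(y)=\mathbb E_{(i,y)}\big[w^j(-\infty)\big].
\end{equation}
The number $w^j(-\infty)$ is a fixed multiple of the perturbation of $\omega_1(W^j_\infty)$. So the derivative is injective.

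For $\cc=I$ the equations are $w^i-\varkappa_2*w^i=\phi^i$ on $\R$, and the derivative is surjective by Lemma \ref{lem:kernel}(ii). In general, it differs from this operator (and the identity on $w_*$) by a finite rank operator and by terms $\int_0^\infty e^{-y/\xi}m_k(\xi)\phi(\xi)\dd\xi$ with $\|\phi\|_\infty\le C\|w\|$. These terms are equicontinuous and $O(e^{-y/\bar b})$, hence compact in $X_0$. The derivative therefore has index zero and is invertible. Letting $y\to\infty$ in \eqref{chain} gives $w^i(+\infty)=\sum_j\mathsf P^{ij}w^j(-\infty)$ with a stochastic matrix $\mathsf P$.
\end{proof}

We also need weak shock profiles. They are classical for the Boltzmann equation \cite{CN}, and we include a short construction for the present model. Let $(U_L,U_R)$ be a Lax $2$-shock with speed $s$ and with both states within $\delta$ of $\bar U$. Its strength is $|\omega_2(U_R)-\omega_2(U_L)|$. In this section and in the proof of Proposition \ref{prop:shock}, $\sigma$ denotes the fixed multiple of the strength for which $U_L-U_R=\sigma(\hat r_2(\bar U)+O(\delta))$. Set
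\[
\mu(y)=\frac{g\sigma^2}{8\nu}\operatorname{sech}^2\frac{g\sigma y}{4\nu},\qquad\bar\mu(y)=\sigma^2e^{-g\sigma|y|/(4\nu)},\qquad\text{so that }\int\mu\dd y=\sigma .
\]

\begin{proposition}\label{prop:profile}
For small $\delta$, there is a solution of $W(y)=\int\K_z[M(W(y-z))]\dd z$ with $W(-\infty)=U_L$ and $W(+\infty)=U_R$. The function $P=p(W)$ satisfies $|P_y+\mu\mathbf e|\le C\delta\bar\mu$.
\end{proposition}
\begin{proof}
Choose $U_0$ between $U_L$ and $U_R$ with $\lambda_2(U_0)=s$, and write $U=U_0+\sum_kw_k\hat r_k(U_0)$. The components of $\K_z[M(U)-M(U_0)]$ are $\varkappa_k(z)w_k+n_k(z,w)$, where $n$ vanishes to second order at $w=0$. We have $\int\K_z[M]\dd z=U$ and $\int z\K_z[M]\dd z=F-sU$. Hence $\tilde n(z,w)=\int_{-\infty}^zn\dd z$ decays exponentially in $z$, and $-\int\tilde n\dd z$ is the nonlinear part of $F(U)-F(U_0)$.

Let $n[w](y)=\int n(z,w(y-z))\dd z$, and define $\tilde n[w]$ in the same way. Then $n[w]=\partial_y\tilde n[w]$, and the profile equation reads $w_k-\varkappa_k*w_k=n_k[w]$. By Lemma \ref{lem:kernel}(ii), it suffices to find exponentially converging solutions of
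\[
w_1=C_1+\ell^{-1}\tilde n_1[w]+\pi_1*n_1[w],\qquad w_2=\phi+\nu_1\tilde n_2[w]+\pi_2*n_2[w],\qquad\nu_2\phi_y=C_2-\tilde n_2[w].
\]
We choose $C_1,C_2$ so that $U_L$ is a constant solution. By the Rankine--Hugoniot conditions, so is $U_R$.

Divide $w$ and $\phi$ by $\sigma$ and use the variable $Y=\sigma y$. Let $C^m_\star$ be the space of $C^m$ functions whose derivatives up to order $m$ are $O(e^{-g|Y|/(4\nu)})$. We seek each unknown as the affine function of $\tanh(gY/4\nu)$ with the correct end values, plus an element of $C^1_\star$. The corrections to $\phi$ are required to vanish at $Y=0$. The limit system is
\[
w_1=0,\qquad w_2=\phi,\qquad\nu\phi_Y=\tfrac g2(w_2^2-\tfrac14)+\text{quadratic terms containing }w_1,
\]
and it is solved by $\phi_0=-\frac12\tanh(gY/4\nu)$.

The residual of the full system vanishes at $\pm\infty$. On bounded sets it differs from that of the limit system by a map of size and Lipschitz constant $O(\delta)$, from $(C^1_\star)^3$ to $(C^1_\star)^2\times C^0_\star$. Indeed, the nonlinear terms in the first two equations carry a factor $\sigma$. In the third, a translation by $\sigma z$ differs from the identity by $O(\sigma|z|e^{C\sigma|z|})$ as a map $C^1_\star\to C^0_\star$.

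The linearization of the limit system is triangular, and its last diagonal entry is $\nu\partial_Y-g\phi_0$. By variation of constants, this is an isomorphism from $\{\chi\in C^1_\star:\chi(0)=0\}$ to $C^0_\star$. The contraction principle gives a solution with corrections $O(\delta)$ in $C^1_\star$.
\end{proof}

\section{Relative Entropy}\label{sec:rel}
We now rescale $t$ and $x$ so that $\epsilon=1$, and write $U$ for $U_\epsilon$, extended by $\bar U$ to $t<0$. We compare $U$ with a reference $W$ close to $\bar U$ in two situations. In both, a point $(t,x,\xi)$ has a random pair of \emph{ancestors} $(U',W')$. They depend on an age $\tau$ with law $e^{-\tau}\dd\tau$, and we put $z=(\xi-s)\tau$.
\begin{enumerate}
\item[(J)] $W$ is a layer, $s=0$ and $y=x$. In pipeline $i$, if $z<x$, then $(U',W')=(U^i(t-\tau,x-z),W^i(x-z))$. Otherwise the pair is $(U^j(t-\tau,z-x)^\dagger,W^j(z-x)^\dagger)$ with probability $\cc^{ij}$, and $(U_*(t-x/\xi),W_*)$ with probability $\beta^i$.
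\item[(S)] $W$ is a shock profile and $y=x-h(t)$, where $h$ is Lipschitz. We extend $U$ by $\bar U$ to $x<0$ and set $(U',W')=(U(t-\tau,x-\xi\tau),W(y-z))$.
\end{enumerate}
A prime always refers to the ancestors, and $\av\cdot$ is the expectation. Duhamel's formula gives
\begin{equation}\label{duhamel}
f=\av{M(U',\xi)},\qquad U=\int\av{M(U',\xi)}\dd\xi,\qquad W(y)=\int\av{M(W',\xi)}\dd\xi .
\end{equation}
The first two identities hold up to an error $O(e^{-t})$ in case (J), and $O(e^{-t}+e^{-cx})$ in case (S). This is $O(e^{-c/\epsilon})$ on the supports of our macroscopic test functions, and we omit it. Define
\[
\mathcal R=\av{R(U'|W';\xi)},\qquad H=\int\mathcal R\dd\xi,\qquad Q=\int\xi\mathcal R\dd\xi .
\]
Let $P=p(W(y))$, $v=p(U)-P$ and $k(v)=K(P+v|P)$. Define $P',v',k'$ in the same way from the ancestors. Then $R(U|W)=v\cdot\nabla k(v)-k(v)$, and we have the algebraic identity
\begin{equation}\label{key}
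R(U'|W')-R(U|W)=k'(v|v')+v\cdot\big(\nabla k'(v')-\nabla k(v)\big)-\big(k'(v)-k(v)\big).
\end{equation}
Since $\nabla k(v)=M(U)-M(W)$, the middle term has mean zero by \eqref{duhamel}. Thus
\begin{equation}\label{De}
H=\eta(U|W)+\sD-\se,\qquad\sD=\int\av{k'(v|v')}\dd\xi\ge0,\qquad\se=\int\av{k'(v)-k(v)}\dd\xi .
\end{equation}
Differentiation along characteristics gives $(\partial_t+\xi\partial_x)\mathcal R=R(U|W)-\mathcal R$ in case (J). In case (S) there is the additional term $(\dot h-s)\av{P_y(y-z)\cdot\nabla k'(v')}$. Therefore
\begin{equation}\label{balance}
\partial_tH+\partial_xQ=\se-\sD+(\dot h-s)\int\av{P_y(y-z)\cdot\nabla k'(v')}\dd\xi,
\end{equation}
where the last term is absent in case (J).

For given $z$, the law of $W'$ does not depend on $\xi$. So Lemma \ref{lem:kernel}(i) applies to all averages involving only $W'$ and $v$. Let $\varpi(y)=\int\Theta(z)\max|W'-W(y)|\dd z$, where the maximum is taken over the possible values of $W'$ for the given $z$.

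\begin{lemma}\label{lem:pointwise}
We have $|\se|\le C\varpi|v|^2$. For all $l,\vartheta>0$,
\begin{gather}
\int\av{e^{c_0|z|/4}\,|\nabla k'(v')-\nabla k'(v)|}\dd\xi\le C\big(\sD/l+l+l^{\lambda_0}|v|\big),\label{grad}\\
|Q-G(U|W)|+|H-\eta(U|W)|\le(\vartheta+C\varpi^{\lambda_0})|v|^2+C_\vartheta\sD .\label{fluxerror}
\end{gather}
\end{lemma}
\begin{proof}
For $|v|\le l_0$, the bound on $\se$ follows from Lemma \ref{lem:kernel}(i) and Taylor's formula. For $|v|>l_0$, the terms $v\cdot\nabla K(P')$ and $v\cdot\nabla K(P)$ cancel by \eqref{duhamel}, and we use that $K$ is Lipschitz.

We expand $k'(v+ln|v')\ge0$ for the four vectors $n=(\pm1,0),(0,\pm1)$ and obtain
\begin{equation}\label{convex}
l\,|\nabla k'(v')-\nabla k'(v)|\le Ck'(v|v')+C\sum_nk'(v+ln|v).
\end{equation}
For $l\le l_0$ we have $\K_z[k'(v+ln|v)]\le C\Theta(z)(l^2+l^{1+\lambda_0}|v|)$. This follows from smoothness if $|v|\le l_0$, and from the H\"older continuity of $\nabla K$ otherwise. To prove \eqref{grad}, apply \eqref{convex} with $le^{c_0|z|/4}$ in place of $l$. Where this number exceeds $l_0$, the integrand is at most $Cle^{c_0|z|/2}$.

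For \eqref{fluxerror}, we multiply \eqref{key} by $1$ or $\xi$ and add and subtract $v\cdot\nabla k'(v)$. The term $v\cdot(\nabla k'(v')-\nabla k'(v))$ is estimated by \eqref{grad}, with $l$ a small multiple of $|v|$. The terms without $v'$ are $O(\varpi^{\lambda_0}|v|^2)$, again by smoothness for small $v$ and by H\"older continuity for large $v$.
\end{proof}

\section{Relaxation at the Junction}\label{sec:junction}
\begin{proof}[Proof of Theorem \ref{thm:flux}]
We are in case (J). By Theorem \ref{thm:layers}, $\varpi\le C\delta_0e^{-\alpha_0x}$. For small constants $\alpha,a_0>0$, we set
\begin{gather*}
a_-(x)=\tfrac12e^{-\alpha x},\qquad a^i_+(x)=a^i(1-e^{-\alpha x})+\tfrac12e^{-\alpha x},\\
\mathcal H^i=a^i_+\mathcal R^i_\zeta+a_-\mathcal R^i_{-\zeta}+a_0e^{x/\xi}\mathbf 1_{\xi<0}\,\mathcal R^i_0 .
\end{gather*}

\emph{Step 1: The interior.} By \eqref{balance}, in each pipeline
\[
\int(\partial_t+\xi\partial_x)\mathcal H\dd\xi=\sum_\pm\big[a_\pm(\se_{\pm\zeta}-\sD_{\pm\zeta})+Q_{\pm\zeta}\,\partial_xa_\pm\big]+a_0\int_{-\infty}^0e^{x/\xi}R_0(U|W)\dd\xi .
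\]
The last term is at most $Ca_0e^{-cx}|U-W|^2$. By Lemma \ref{lem:signs}(i),
\[
\sum_\pm G_{\pm\zeta}(U|W)\,\partial_xa_\pm=\alpha e^{-\alpha x}\big[-\zeta G_{\xi^3}(U|W)+(a^i-1)G_\zeta(U|W)\big]\le-\alpha e^{-\alpha x}(c\zeta-C\delta_0)|U-W|^2 .
\]
We have $|\partial_xa_\pm|\le C\alpha\min(a_\pm,e^{-\alpha x})$. Hence Lemma \ref{lem:pointwise} bounds the total production by
\[
-\sum_\pm(1-C_\vartheta\alpha)a_\pm\sD_{\pm\zeta}-\big[\alpha(c\zeta-C\vartheta-C\delta_0^{\lambda_0})-C\delta_0-Ca_0\big]e^{-\alpha x}|U-W|^2,
\]
provided that $\alpha$ is smaller than the decay rates above. We choose $\vartheta$, $\alpha$, $a_0$ and $\delta_0$ small, in this order. Then the production is nonpositive.

\emph{Step 2: The junction.} At $x=0$ the first two terms of $\mathcal H^i$ add up to $\mathcal R^i_0$. For $\xi>0$, the definition of the ancestors gives $\mathcal R^i_0(\xi)=\sum_j\cc^{ij}\mathcal R^j_0(-\xi)+\beta^iR_0(U_*|W_*;\xi)$. Let $I=\sum_jA^j\int_{-\infty}^0|\xi|\mathcal R^j_0\dd\xi$. Then
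\begin{equation}\label{jflux}
\sum_iA^i\int\xi\mathcal H^i\dd\xi=-a_0I+\sum_j\beta^jA^j\int_{-\infty}^0|\xi|\big(R_0(U_*|W_*;\xi)-\mathcal R^j_0(\xi)\big)\dd\xi .
\end{equation}
If $\beta=0$, this is nonpositive. Otherwise we apply \eqref{key} with $\zeta=0$ and $(U,W)=(U_*,W_*)$. The momentum component of $v_*=p(U_*)-p(W_*)$ vanishes. So the middle term of \eqref{key} drops out, because both $U$ and $W$ satisfy \eqref{mass}. The last term is estimated like $\se$. Hence the sum in \eqref{jflux} is at most $C\delta_0|v_*|^2$.

Next, use \eqref{mass} and then \eqref{convex} at $v=0$, where $k'(0|v')=R_0(U'|W')$. For $l\le l_0$, we get
\[
|v_*|\le C\sum_j\int_{-\infty}^0|\xi|\av{|\nabla k'(v')|}\dd\xi\le C(I/l+l).
\]
Taking for $l$ a small multiple of $|v_*|$ gives $|v_*|^2\le CI$. After decreasing $\delta_0$, we find that \eqref{jflux} is at most $-c|\rho_*-\rho^W_*|^2$.

\emph{Step 3: The limit.} We return to macroscopic variables and test with $\phi\ge0$ in $C^\infty_c((0,\infty)\times[0,\infty))$, using the same function on all pipelines. Since $U_\epsilon\to U$ in $L^1_{\rm loc}$, the bounded functions $\mathcal H^i$ converge in $L^1_{\rm loc}$ to $a^iR_\zeta(U^i|W^i_\infty;\xi)$. Thus
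\[
\sum_iA^ia^i\iint\big(\eta_\zeta(U^i|W^i_\infty)\phi_t+G_\zeta(U^i|W^i_\infty)\phi_x\big)\dd x\dd t\ge c\lim_{\epsilon\to0}\int|\rho^\epsilon_*-\rho^W_*|^2\phi(t,0)\dd t .
\]
Concentrating $\phi$ at $x=0$ gives \eqref{flux} for fixed $W$ and $a$. The left hand side of \eqref{flux} is continuous in these parameters, so the exceptional set of times can be chosen independently of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Choose $W_\infty\in\G$ with $\omega_1(W^i_\infty)=\omega_1(U^i_b)$ for all $i$. The two states then lie on an integral curve of $r_2$. Since $\lambda_2>0$, we have $G_\zeta(U^i_b|W^i_\infty)\ge c|U^i_b-W^i_\infty|^2$. Now \eqref{flux} gives $U_b=W_\infty$.
\end{proof}

\section{Relaxation at a Shock}\label{sec:shock}
The following inequality replaces the strong trace assumption of \cite{CKV}.

\begin{proposition}\label{prop:shock}
Let $|\zeta|$ be small and $\Lambda$ large. There is $\delta>0$ with the following property. Let $U$ be the component in one pipeline of a relaxation limit with data in $\T_{\bar b+\delta}$. Let $(U_L,U_R)$ be a Lax $k$-shock within $\delta$ of $\bar U$, with speed $s$ and strength $\sigma=|\omega_k(U_R)-\omega_k(U_L)|$. Let $a_L>0$ and $a_R=a_L\exp((-1)^k\Lambda\sigma)$.

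For all $t_0,x_0\ge0$, there is a Lipschitz curve $h$ with $h(t_0)=x_0$ and $|\dot h-s|\le\theta\bar b/2$ such that
\begin{equation}\label{shock}
\partial_t\big(a\,\eta(U|\psi)\big)+\partial_x\big(a\,G(U|\psi)\big)\le-c\,a_L\sigma|\dot h-s|^2\,\delta_{x=h(t)}\quad\text{in }\{t>t_0,\ x>0\}.
\end{equation}
Here $(a,\psi)=(a_L,U_L)$ for $x<h(t)$, and $(a,\psi)=(a_R,U_R)$ for $x>h(t)$.
\end{proposition}

\begin{proof}
The argument does not use the junction. By reflection, which changes the sign of $\zeta$, we may assume $k=2$. We take $a_L=1$ and normalize $\sigma$ as in Section \ref{sec:layers}, which changes $\Lambda$ by a fixed factor. We choose a small $\vartheta$, then a large $\Lambda$, and then a small $\delta$. Constants without an index depend on none of these.

We work in case (S), with the profile of Proposition \ref{prop:profile} and the weight $a(y)=\exp(\Lambda\int_{-\infty}^y\mu)=1+O(\Lambda\sigma)$. By \eqref{balance},
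\begin{gather}
\partial_t(aH)+\partial_x(aQ)=\mathsf p+(\dot h-s)\,\mathsf y,\label{wbalance}\\
\mathsf p=a(\se-\sD)+\Lambda\mu a(Q-sH),\qquad\mathsf y=a\int\av{P_y(y-z)\cdot\nabla k'(v')}\dd\xi-\Lambda\mu aH.\notag
\end{gather}
Fix $t$ and a large $L$. In Steps 1--4, integrals in $y$ are taken over $|y|\le L$. We suppress errors which tend to zero as $L\to\infty$, uniformly in $U$. Put
\[
\Pi=\int\mathsf p,\quad Y=\int\mathsf y,\quad\D=\frac1\sigma\int\sD,\quad N^2=\frac1\sigma\int\bar\mu|v|^2,\quad\sm[\phi]=\frac1\sigma\int\mu\phi .
\]
Note that $N\le C$. Our aim is to prove
\begin{equation}\label{claim}
\Pi\le\min\big\{2gY^2/\sigma,\ \theta\bar b\,|Y|/4\big\}.
\end{equation}

\emph{Step 1: Truncation.} Choose a compact interval $J\subset(-\bar b,\bar b)$ such that
\[
\frac12\iint_{J\times J}(\xi-\tilde\xi)^2m_2(\xi)m_2(\tilde\xi)\dd\xi\dd\tilde\xi\ge(1-\vartheta)\nu .
\]
Choose $l_1\le\vartheta$ such that $\nabla^2K(p,\xi)\ge(1-\vartheta)\operatorname{diag}(m_1,m_2)$ for $\xi\in J$ and $|p-\bar p|\le2l_1$. Let $\varphi(v)$ be the projection of $v_2$ onto the interval with end points $\pm c_1(l_1/2-|v|)_+$. If $c_1=c_1(\vartheta)$ is small, then
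\begin{equation}\label{trunc}
k'(v|v')\ge\frac{1-\vartheta}2\,m_2(\xi)\,|\varphi(v)-\varphi(v')|^2\qquad\text{for }\xi\in J.
\end{equation}
Indeed, if $|v|,|v'|\le l_1$, this follows from $|\varphi(v)-\varphi(v')|\le\max(|v_2-v_2'|,c_1|v-v'|)$. Otherwise, either both values of $\varphi$ vanish, or convexity gives $k'(v|v')\ge c_\vartheta l_1^2$ while $|\varphi|\le c_1l_1$. In the same way, \eqref{trunc} holds for $|\xi|\le\bar b/2$ with $\min(|v|,c)$ in place of $\varphi$ and a fixed positive constant on the right.

Let $v_\perp=|v-\varphi\mathbf e|$. We have $v_\perp=|v_1|$ near $v=0$, and $v_\perp=|v|$ for $|v|\ge l_1/2$.

\emph{Step 2: Poincar\'e inequalities.} Let $\bar\varphi=\sm[\varphi]$. We show that
\begin{equation}\label{poincare}
g\big(\sm[\varphi^2]-\bar\varphi^2\big)\le(1+C\vartheta)\D,\qquad N^2\le C\big(\D+\bar\varphi^2+\sm[v_\perp^2]\big).
\end{equation}
For fixed $\tau$, the vector $v'$ depends on $(y,\xi)$ only through $y-z$. Use \eqref{trunc}, take $y-z$ as the integration variable, and minimize over the value of $\varphi(v')$. With $\|\cdot\|$ the $L^2$ norm on a slightly smaller interval, we obtain
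\[
\sigma\D\ge\frac{1-\vartheta}4\int_0^{1/\vartheta}e^{-\tau}\iint_{J\times J}m_2(\xi)m_2(\tilde\xi)\,\|\varphi(\cdot+(\xi-\tilde\xi)\tau)-\varphi\|^2=\int j(z)\,\|\varphi(\cdot+z)-\varphi\|^2\dd z .
\]
The kernel $j$ has compact support and is bounded below near $0$, and $\int z^2j\ge(1-C\vartheta)\nu$. The triangle inequality gives $\|\varphi(\cdot+z)-\varphi\|^2\le C_\vartheta(1+z^2)\sigma\D$. Hence a mollification $\chi$ of $\varphi$ at scale $L_1\ge1$ satisfies
\[
\|\chi_{yy}\|^2\le C_\vartheta L_1^{-2}\sigma\D,\qquad\|\varphi-\chi\|^2\le C_\vartheta L_1^2\sigma\D,\qquad|z|\,\|\chi_y\|\le\|\varphi(\cdot+z)-\varphi\|+z^2\|\chi_{yy}\| .
\]
For $L_1=L_1(\vartheta)$ large, we get $\nu\|\chi_y\|^2\le(1+C\vartheta)\sigma\D$. Since $\mu\le C\sigma^2$, we also have $\sm[|\varphi-\chi|^2]\le C_\vartheta\sigma^2\D$.

In the variable $X=\sigma^{-1}\int_{-\infty}^y\mu\in(0,1)$, we have $\mu=\frac{g\sigma^2}{2\nu}X(1-X)$. The first nonzero eigenvalue of the Legendre operator gives
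\[
\nu\int\chi_y^2\dd y=\frac{g\sigma}2\int_0^1X(1-X)\chi_X^2\dd X\ge g\sigma\big(\sm[\chi^2]-\sm[\chi]^2\big).
\]
This proves the first part of \eqref{poincare}.

Now mollify $\min(|v|,c)$ instead, at a fixed scale. Since $|\chi(y)-\chi(\tilde y)|^2\le|y-\tilde y|\,\|\chi_y\|^2$ and $\int|y|\bar\mu\le C$, we obtain $N^2\le C(\D+\sm[|v|^2])$. Together with the first part, this gives the second.

\emph{Step 3: The production.} By Proposition \ref{prop:profile},
\begin{equation}\label{Py}
|P_y(y-z)+\mu(y)\mathbf e|\le C\delta\bar\mu(y)(1+|z|)e^{C\sigma|z|}.
\end{equation}
In particular, $\varpi\le C\mu+C\delta\bar\mu$. For $|v|\le l_0$, we expand $\se$ in $P'-P$, using Lemma \ref{lem:kernel}(i) and $\av z=\xi-s$. Up to $O(\delta\bar\mu|v|^2)$, we find
\[
\se=\mu\,\mathbf e\cdot\int(\xi-s)\big(\nabla k(v)-\nabla^2k(0)v\big)\dd\xi=\mu\Big(\frac g2v_2^2+O(|v_1||v|+|v|^3)\Big),
\]
where we used \eqref{taylor}. For larger $v$ we use Lemma \ref{lem:pointwise}. Together with Lemma \ref{lem:signs}(ii), this yields for all admissible $v$
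\begin{align*}
\se&\le\mu\Big(\frac g2\varphi^2+C\vartheta|v|^2+C_\vartheta v_\perp^2\Big)+C\delta\bar\mu|v|^2,\\
G(U|W)-s\eta(U|W)&\le-\Big(\frac g3-C\vartheta\Big)|\varphi|^3-c_\vartheta v_\perp^2+C\delta|v|^2 .
\end{align*}
We apply \eqref{fluxerror} with $\vartheta/\Lambda$ in place of $\vartheta$, and use $\mu\le C\sigma^2$. For large $\Lambda$ and small $\delta$, we conclude that
\begin{equation}\label{Pi}
\frac\Pi\sigma\le-(1-\vartheta)\D+\frac g2\sm[\varphi^2]+C\vartheta N^2-\Lambda\Big(\frac g3-C\vartheta\Big)\sm[|\varphi|^3]-c_\vartheta\Lambda\,\sm[v_\perp^2].
\end{equation}
If $\D$ or $\Lambda\sm[|\varphi|^3]$ exceeds a fixed constant, then $\Pi\le0$ and \eqref{claim} holds. So we may assume that $\D\le C$ and $|\bar\varphi|\le C\Lambda^{-1/3}$.

\emph{Step 4: Control of the mean.} In $Y$ we replace $\nabla k'(v')$ by $\nabla k'(v)$. By \eqref{grad} with $l=\sigma(N+\sqrt\D)$, the error in $Y/\sigma$ is at most $C\sigma^{\lambda_0}(N+\sqrt\D)$. By \eqref{Py} and Lemma \ref{lem:kernel}(i),
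\[
\int\av{P_y(y-z)\cdot\nabla k'(v)}\dd\xi=-\mu\big(v_2+O(|v|^2)\big)+O(\delta\bar\mu|v|),
\]
and $v_2+O(|v|^2)=\varphi+O(\vartheta|v|+v_\perp)$. Using \eqref{De} for $H$, we get
\[
-Y/\sigma=\bar\varphi+\Lambda\,\sm[\eta(U|W)]+O\big(\vartheta(N+\sqrt\D)+\sm[v_\perp]\big).
\]
Moreover, $\eta(U|W)\le(\frac12+C\vartheta)\varphi^2+C_\vartheta v_\perp^2$, and $|\bar\varphi|\,\sm[\varphi^2]\le\sm[|\varphi|^3]$ by H\"older's inequality. Multiplication by $|\bar\varphi|$ therefore gives
\begin{equation}\label{mean}
\bar\varphi^2\le\frac{|\bar\varphi Y|}\sigma+\Big(\frac12+C\vartheta\Big)\Lambda\,\sm[|\varphi|^3]+C_\vartheta\Lambda^{2/3}\sm[v_\perp^2]+C\vartheta(N^2+\D).
\end{equation}
By \eqref{poincare}, $\frac g2\sm[\varphi^2]\le(\frac12+C\vartheta)\D+\frac{3g}5\bar\varphi^2-\frac g{10}\bar\varphi^2$. We insert this in \eqref{Pi}, estimate $\frac{3g}5\bar\varphi^2$ by \eqref{mean}, and estimate $N^2$ by \eqref{poincare}. The cubic terms have a good sign because $\frac3{10}<\frac13$. We are left with
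\[
\frac\Pi\sigma\le-\frac g{20}\bar\varphi^2+\frac{3g}5\,\frac{|\bar\varphi Y|}\sigma .
\]
Maximizing over $\bar\varphi$ gives the first bound in \eqref{claim}. The second follows from $|\bar\varphi|\le C\Lambda^{-1/3}$.

\emph{Step 5: The shift and the limit.} Take $L=\epsilon^{-1/3}$. The quantity $Y$ is measurable in $t$ and continuous in the position $h(t)$. Let $h_\epsilon$ be a Carath\'eodory solution of
\[
\dot h=s-\operatorname{sgn}(Y)\min\{4g|Y|/\sigma,\ \theta\bar b/2\}
\]
through the given point. By \eqref{claim},
\[
\Pi+(\dot h-s)Y\le-\tfrac12|\dot h-s||Y|+o(1)\le-\frac\sigma{8g}|\dot h-s|^2+o(1).
\]
We test \eqref{wbalance} with a nonnegative macroscopic test function. For $|y|>L$, the right hand side is bounded above by a multiple of $\bar\mu$, so this region contributes at most $o(1)$. For $|y|\le L$, we replace the test function by its value on the curve, at a cost $O(\epsilon L^2)$.

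Along a further subsequence, the curves converge locally uniformly to some $h$ in macroscopic variables. Since $U_\epsilon\to U$ strongly, $(aH,aQ)$ converges in $L^1_{\rm loc}$ to $(a\,\eta(U|\psi),a\,G(U|\psi))$. Weak lower semicontinuity in $\dot h$ gives \eqref{shock}.
\end{proof}

\section{Relaxation to the Macroscopic Limit}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $\omega=2\bar b$, a small $\zeta>0$ and a large $\Lambda$. Let $U$ be any relaxation limit. It suffices to prove that $U(t)=\mathcal S_tU^0$.

\emph{Step 1: Front tracking.} We construct piecewise constant functions $\psi=\psi_n$ by front tracking \cite[Chapter 7]{Br}, \cite{CHS}. The initial values converge to $U^0$ in $L^1$ and $L^2$ and have total variation $O(\delta)$. Rarefaction fronts have strength $O(1/n)$ and move with the characteristic speed of their right state. Non-physical fronts move to the right with a large speed and have total strength $O(1/n)$. When a $1$-front reaches the junction, we solve the Riemann problem for $\G$. Thus $\psi(t,0+)\in\G$.

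As in \cite{CKV}, we make one change. Each shock follows the curve given by Proposition \ref{prop:shock}, restarted after each of its interactions. The $1$-fronts still move to the left and the $2$-fronts to the right. If several fronts meet at once, we process approaching neighbors in pairs until none are left.

The usual estimates depend only on the order of the interactions and not on the paths of the fronts. At the junction, note that a $1$-front arrives at most once, and that the fronts it produces inherit its generation and never return. Hence there are finitely many interactions, and the stated bounds on the fronts hold. There is also a nonincreasing Glimm functional $\Upsilon(t)=O(\delta)$ which controls the total variation. Its decrease at an interior interaction controls the product of the incoming strengths and the amount of cancellation.

\emph{Step 2: The weight.} Let $x_\alpha$, $k_\alpha$, $\sigma_\alpha$ and $s_\alpha$ denote the position, family, strength and Rankine--Hugoniot speed of a shock of $\psi$. In pipeline $i$, define
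\[
\log a^i(t,x)=C_1\Lambda\Upsilon(t)-\Lambda\sum_{x_\alpha>x}(-1)^{k_\alpha}\sigma_\alpha ,
\]
where the sum runs over the shocks in that pipeline. The jumps of $a^i$ are those required in Proposition \ref{prop:shock}, and $|a^i-1|\le C\Lambda\delta$. At an interior interaction, the sum changes by at most $C|\Delta\Upsilon|$. At an interaction with the junction, it does not change for $x>0$. So for large $C_1$, the weight does not increase at interaction times. For small $\delta$, Theorem \ref{thm:flux} and Proposition \ref{prop:shock} apply to all states and weights that occur.

\emph{Step 3: The entropy balance.} Consider $\sum_iA^i\int a^i\eta(U^i|\psi^i)\dd x$. Between fronts we use \eqref{entropy}, at the junction \eqref{flux}, and at shocks \eqref{shock}.

A straight front with speed $s$ contributes at most $a^i$ times the supremum over $U\in\T_\omega$ of the jump of $G(U|\psi)-s\eta(U|\psi)$. This follows from \eqref{entropy} by averaging over parallel translates of the front. For a non-physical front, the jump is bounded by $C$ times its strength. Along a $k$-rarefaction curve, traversed from left to right, the derivative of $G(U|\psi)-s\eta(U|\psi)$ is
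\[
-\dot p\cdot\big[F(U)-F(\psi)-DF(\psi)(U-\psi)+(\lambda_k(\psi)-s)(U-\psi)\big],
\]
where $\dot p$ is the derivative of $p(\psi)$. The first component of $F$ is linear and the second is convex. The momentum component of $\dot p$ is positive, because $u$ increases along the curve and $\zeta$ is small. So a rarefaction front of strength $\sigma$ contributes at most $C\sigma/n$.

At an interaction time the functional cannot increase, by \eqref{entropy} and Step 2. Since $|G(U|\psi)|\le C\eta(U|\psi)$, we may integrate over shrinking intervals and let their length tend to infinity. We obtain, for a.e.\ $t$,
\begin{equation}\label{L2}
\|U(t)-\psi(t)\|^2_{L^2}+\int_0^t\sum_\alpha\sigma_\alpha|\dot x_\alpha-s_\alpha|^2\dd\tau\le C\big(\|U^0-\psi(0)\|^2_{L^2}+t/n\big).
\end{equation}

\emph{Step 4: Identification.} As in \cite{CFK}, the control of the shifts identifies the limit. The error formula for Lipschitz semigroups \cite[Theorem 2.9]{Br} and the description of $\mathcal S$ for piecewise constant data give
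\[
\|\psi(t)-\mathcal S_t\psi(0)\|_{L^1}\le C\int_0^t\Big(\sum_\alpha\sigma_\alpha|\dot x_\alpha-s_\alpha|+\frac1n\Big)\dd\tau .
\]
There is no error at the junction, since $\psi(t,0+)\in\G$. By the Cauchy--Schwarz inequality and \eqref{L2}, the right hand side tends to zero as $n\to\infty$. So $\psi_n(t)$ converges both to $\mathcal S_tU^0$ and to $U(t)$.

Finally, we take $W_\infty=U(t,0+)\in\G$ in \eqref{flux}. The sum vanishes, which gives the strong convergence of $\rho^\epsilon_*$.
\end{proof}

\section{Examples}\label{sec:examples}
By Theorem \ref{thm:limit}, two couplings have the same limit for all sufficiently small data if and only if their manifolds $\G$ agree near $\bar U$. For the necessity, take data which are constant near the junction, with a value lying on only one of the manifolds. We now compare some of these manifolds.

\subsection{Linear Coupling Conditions}
Let $\beta=0$. We call $\cc$ reversible if $A^i\cc^{ij}=A^j\cc^{ji}$.

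\begin{proposition}
There is a probability distribution $(q_n)$ on the odd positive integers, depending only on $\gamma$, such that $\mathsf P=\sum_nq_n\cc^n$. Different reversible couplings have different macroscopic limits.
\end{proposition}
\begin{proof}
For $\beta=0$, the position of the chain in \eqref{chain} is a random walk which does not depend on $\cc$. The index is updated by $\cc$ at each change of sign. For a walk starting at $y>0$, the number of sign changes is odd and has geometric tails, uniformly in $y$. Let $(q_n)$ be a limit point of its law as $y\to\infty$. By scaling, it can be chosen independently of $\bar b$. The formula for $\mathsf P$ follows from \eqref{chain}.

A reversible $\cc$ is self-adjoint for the scalar product with weights $A^i$, and its spectrum lies in $[-1,1]$. The function $\sum q_nx^n$ is strictly increasing there. So $\mathsf P$ determines $\cc$.
\end{proof}

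\subsection{Classical Coupling Conditions}
Combine conservation of mass with equality of the pressure, of the momentum flux or of the Bernoulli invariant. All three conditions have the linearization
\[
\mathsf P^{ij}=\frac{2A^j}{\sum_kA^k}-\delta^{ij}
\]
at $\bar U$. If $d\ge3$, or if $d=2$ and $A^1\ne A^2$, this matrix has a negative diagonal entry. By Theorem \ref{thm:layers}, none of these conditions is then the limit of a coupling \eqref{coupling}, even to first order.

\subsection{The Maximally Dissipative Coupling}
The coupling of \cite{HHW} is $\cc=0$, $\beta^i=1$. Theorem \ref{thm:limit} gives the strong convergence of $\rho^\epsilon_*$ for small data. The macroscopic condition proposed in \cite{HHW} places each trace near $\bar U$ on the $1$-wave curve of $(\rho_*,0)$. Hence it implies $\omega_2(U^i)=b_*+O(|u^i|^3)$, where $b_*$ is the value of $b$ at the junction state. The kinetic limit agrees with this only to first order.

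\begin{proposition}
Let $\cc=0$ and $\beta^i=1$. There is $\mathfrak c>0$ such that the end states at distance $\delta$ from $\bar U$ satisfy
\[
\omega_2(W^i_\infty)=b_*-\mathfrak c\,(u^i_\infty)^2+O(\delta^3).
\]
\end{proposition}
\begin{proof}
The chain goes to $*$ at its first change of sign. So the linearized problem gives
\[
\omega_2(W^i(y))=b_*+O(\delta^2),\qquad\omega_1(W^i(y))=-b_*+2u^i_\infty\chi(y)+O(\delta^2),
\]
where $\chi(y)>0$ is the probability that the walk starting at $-y$ stays negative. We multiply \eqref{layer} by the second left eigenvector at $W^i(y)$ and expand in $W'-W^i(y)$, using Lemma \ref{lem:kernel}(i). We have $\partial_{\omega_k}M=m_k(\partial_{\omega_k}\rho)\,r_k$, $\partial_{\omega_1}\rho=-\partial_{\omega_2}\rho$ and $\partial_{\omega_1}\lambda_1=\frac{1+\theta}2$. With $m_k$ taken at $\bar U$, this gives
\[
\omega_2-\int m_2\av{\omega_2'}\dd\xi=-\frac{1+\theta}{8\theta\bar b}\int m_1\av{(\omega_1'-\omega_1)^2}\dd\xi+O(\delta^3e^{-\alpha_0y}).
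\]
The right hand side equals $-(u^i_\infty)^2\phi(y)+O(\delta^3e^{-\alpha_0y})$. The function $\phi$ is continuous and decays exponentially. It is positive, because $\omega_1'=-b_*$ for ancestors at the junction.

We sum this identity along the chain from $y>0$ until it reaches $*$, and let $y\to\infty$. The expected number of visits to a unit interval is uniformly bounded, so the error is $O(\delta^3)$. The jumps have exponential tails and are dominated by those of a fixed exponential law, in the sense that the overshoot over any level has uniformly exponential tails. So the walk visits a fixed compact subset of $(0,\infty)$ with probability at least $\frac12$. The expected sum of $\phi$ therefore has a positive limit $\mathfrak c$.
\end{proof}

For three equal pipelines and velocities $(2\delta,-\delta,-\delta)+O(\delta^2)$, we get $\omega_2(W^1_\infty)-\omega_2(W^2_\infty)=-3\mathfrak c\delta^2+O(\delta^3)$. No choice of $\rho_*$ makes this compatible with the condition of \cite{HHW}.

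\subsection{Solid Wall Boundary Conditions}
For $d=1$, conservation of mass forces $\G=\{u=0\}$ near $\bar U$. Hence the two kinetic wall conditions of \cite[Section 7.5]{Ho}, and all their mixtures, have the same limit for small data.

\section{Extensions and Outlook}\label{sec:outlook}
Theorem \ref{thm:flux} holds for large data, but it uses only small layers. It does not describe the junction when the Mach number there is large. In that regime we do not know whether stationary layers are unique or stable. Theorem \ref{thm:limit} is restricted to data of small total variation. Its proof uses this for the front tracking, and also through the one-sided bound in Lemma \ref{lem:signs}(ii). It would be interesting to obtain a rate of convergence, and to treat the velocity-dependent couplings of \cite[Section 7.3]{Ho}, for which the two characteristic families need not unfold into a single Markov chain.

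\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:signs}]
By scaling, we may assume $\bar\rho=\bar b=1$.

(i) By compactness, it suffices to show that $G_S(\cdot|\bar U)$ is positive away from $\bar U$ and has a positive definite Hessian at $\bar U$. Put $x=b^2$ and $n=1/(2\theta)$, so that $\rho=x^n$. The second moment of the normalized density $(1-z^2)_+^\lambda$ is $\theta/\gamma$. Together with $\nabla G_S=\nabla\eta_S\cdot DF$, this gives
\[
G_S(U|\bar U)=\rho u^2\Big(u^2-\frac{3\theta}\gamma\big(1-(1+\theta)x\big)\Big)+\frac{3\theta^2}{2\gamma}\int_x^1(1-t)t^n\dd t .
\]
The claim is clear near $\bar U$, at vacuum, and for $x\ge1$. For $0<x<1$ we minimize over $u$. It remains to show that
\begin{equation}\label{app}
2\int_x^1(1-t)t^n\dd t>q^2x^n\big(1-(1+\theta)x\big)_+^2,\qquad q=\sqrt{3/\gamma}\in(1,\sqrt3).
\end{equation}
Write $x^n=e^{-L}$. Since $x+t(1-x)\ge x^{1-t}$, Jensen's inequality shows that the left hand side is at least $x^n(1-x)^2e^{L/3}$. Since $(e^z-1)^{-1}\ge z^{-1}-\frac12$, we also have
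\[
1-(1+\theta)x\le(1-x)\Big(1+\frac\theta2-\frac1{2L}\Big).
\]
So \eqref{app} follows from $1+\frac L6+\frac q{2L}>q(1+\frac\theta2)=\frac34(q+q^{-1})$. The left hand side of this inequality is at least $1+\sqrt{q/3}$. The difference $1+\sqrt{q/3}-\frac34(q+q^{-1})$ is concave in $q$, and it is positive at $q=1$ and $q=\sqrt3$.

(ii) If $\Phi(v)$ denotes the left hand side of \eqref{taylor}, then $\Xi=v\cdot\nabla\Phi-\Phi+O(\delta|v|^2)$ for small $v$. Hence
\[
\Xi=-\theta v_1^2+\frac g3v_2^3+O(\delta|v|^2+|v_1||v|^2+|v|^4).
\]
The bound $\omega_2(U)\le1+\delta$ implies $v_2\le C\delta+C|v|^2$. This proves the first assertion, uniformly for small $|\zeta|$. In particular, for $\delta=0$ we have $\Xi<0$ in a fixed punctured neighborhood of $\bar U$ in $\T_1$.

By compactness, it remains to prove $\Xi<0$ on $\T_1\setminus\{\bar U\}$ for $\zeta=\delta=0$. We have
\[
G_0(U|\bar U)=\rho u\,\frac{u^2-\theta(1-b^2)}2,\qquad\eta_0(U|\bar U)=\frac{\rho u^2}2+\theta\int_b^1t\,(t^{1/\theta}-\rho)\dd t .
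\]
The claim is clear at vacuum. Otherwise, put $N=(1-b)/\theta>0$ and $u=\theta x$, so that $|x|\le N$. For $b\le t\le1$ we have
\[
t\big((t/b)^{1/\theta}-1\big)\ge t\big(e^{(t-b)/(\theta t)}-1\big)\ge e^{(t-b)/\theta}-1 .
\]
It follows that
\[
\frac\Xi{\rho\theta^3}\le\frac{x^3}2-\frac{x^2}2-\frac{1+b}2Nx-(e^N-1-N).
\]
For $x\le0$, this is at most $N^2/2-(e^N-1-N)<0$. For $x>0$, it is at most
\[
\frac{x^3}2-x^2-(e^x-1-x)\le x^2\Big(-\frac32+\frac x3-\frac{x^2}{24}\Big)<0 .\qedhere
\]
\end{proof}

\end{document}
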